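\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmw}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newdir{ >}{{}*!/-5pt/\dir{>}}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathcal H}
\newcommand{\uh}{\underline{\mathcal H}}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ra}{\rightarrowtail}
\newcommand{\ta}{\twoheadrightarrow}
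\newcommand{\svecv}[2]{\left(\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right)}
\newcommand{\svech}[2]{\left(\begin{smallmatrix} #1 & #2 \end{smallmatrix}\right)}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Factorisations in hearts of cotorsion pairs on exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the heart of a cotorsion pair on an exact category is abelian. We give a short proof of this theorem. One pull-back writes any morphism of the heart as a cokernel followed by a kernel, and the rest is formal. The same factorisation shows that the heart of a twin cotorsion pair is almost abelian, hence semi-abelian. It also gives short proofs of Liu's theorems on integral hearts and their localisation.
\end{abstract}

\keywords{exact category, abelian category, cotorsion pair, twin cotorsion pair, heart, factorisation}

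\maketitle

\tableofcontents

\section{Introduction}

Cotorsion pairs go back to Salce \cite{S}. To a cotorsion pair on a triangulated category Nakaoka attached an abelian category, its heart \cite{N}. Hearts of $t$-structures \cite{BBD} and quotients by cluster tilting subcategories \cite{KZ} are special cases. He then extended the construction to twin cotorsion pairs \cite{N1}. Liu \cite{L} developed the theory for exact categories with enough projectives and injectives. Liu and Nakaoka \cite{LN} generalised it to extriangulated categories, without the hypothesis on projectives and injectives.

This article gives a simpler proof of the main theorem of \cite{L}. Let $(\U,\V)$ be a cotorsion pair on an exact category $\B$, and put $\W=\U\cap\V$. Let $\h$ consist of the objects $B$ for which there are short exact sequences
$$V\ra W\ta B,\qquad B\ra W'\ta U\qquad (U\in\U,\ V\in\V,\ W,W'\in\W).$$
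The \emph{heart} is the ideal quotient $\uh=\h/\W$. The following is proved in Section 4.

\begin{thmw}
The heart of a cotorsion pair on an exact category is abelian.
\end{thmw}

The proofs in \cite{N,L,LN} begin by constructing cokernels. The cone of a morphism need not lie in $\h$, so they build a reflection which brings it back, and establish universal properties of both the cone and the reflection. They then characterise the epimorphisms and show that each is a cokernel. For triangulated categories there are also approaches through functor categories \cite{O} and through extended hearts \cite{MNO}.

We construct the image of a morphism instead. An inflation factors as an inflation with cokernel in $\U$ followed by a deflation with kernel in $\V$; this is the factorisation familiar from Hovey's work on model structures \cite{Ho}. Our observation is that \emph{its middle term lies in $\h$ whenever its ends do}. In $\uh$ the first factor is a cokernel and, by duality, the second is a kernel. As in the theory of Puppe exact categories \cite{P}, such factorisations already force all kernels and cokernels to exist. So the reflections, the universal property of the cone and the characterisation of epimorphisms all drop out of the proof.

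The argument applies equally to a twin cotorsion pair $(\s,\T),(\U,\V)$, and we use it to recover the four other theorems in the introduction of \cite{L}. Section 5 contains the following.

\begin{thmw}
The heart of a twin cotorsion pair on an exact category is almost abelian. In particular it is semi-abelian.
\end{thmw}

Liu proved that the heart is semi-abelian, and that it is almost abelian if $\U\subseteq\T$ or $\T\subseteq\U$. This condition was weakened by Hassoun and Shah \cite{HS} and removed by Liu, Yang and Zhou \cite{LYZ}. In Section 6 we turn to integral hearts.

\begin{thmw}
The heart is integral if $\U\subseteq\s*\T$ or $\T\subseteq\U*\V$. In particular it is integral if $\U\subseteq\T$ or $\T\subseteq\U$.
\end{thmw}

In \cite{L} the first assertion has an extra hypothesis on projectives or injectives, which Liu and Zhou \cite{LZ} showed to be unnecessary. Section 7 treats Liu's analogue of a theorem of Buan and Marsh \cite{BM}.

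\begin{thmw}
Suppose that $\B$ is skeletally small with enough projectives $\mathcal P$, and that $\T=\U$. Then the localisation of $\uh=\B/\T$ at its regular morphisms is equivalent to $\mod(\Omega\s/\mathcal P)$.
\end{thmw}

Thus the statements are known, and the contribution is the route to them through Proposition \ref{fact}. Several lemmas also have precedents. Lemma \ref{closure} and Lemma \ref{epi} are essentially \cite[Lemmas 2.10, 2.11 and Proposition 5.3]{L}. The square in Lemma \ref{coker} occurs in the proofs of \cite[Theorem 7.4]{L} and \cite[Theorem 3.9]{LYZ}, where the heart is already known to be semi-abelian. None of these results is assumed here.

Section 2 fixes notation and proves a closure property of $\h$. Section 3 constructs the factorisation, and Section 4 completes the proof of the main theorem. Sections 5--7 are not needed for it.

\section{Preliminaries}

Throughout, $\B$ is an exact category in the sense of Quillen. We write $A\ra B\ta C$ for a short exact sequence, and call its two morphisms an \emph{inflation} and a \emph{deflation}. We use the six-term exact sequences for $\Hom$ and $\Ext^1$, and the following standard facts \cite[Propositions 2.12, 2.15 and Lemma 3.5]{B}.

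\begin{prop}\label{exact}
Let $A\overset{i}{\ra}B\overset{p}{\ta}C$ be a short exact sequence.
\begin{itemize}
\item[(a)] The push-out $E$ of $i$ along $f:A\to A'$ fits into short exact sequences $A'\ra E\ta C$ and $A\ra A'\oplus B\ta E$, the last inflation being $\svecv{f}{i}$. Dually, the pull-back $E$ of $p$ along $g:C'\to C$ fits into $A\ra E\ta C'$ and $E\ra C'\oplus B\ta C$, the last deflation being $\svech{g}{p}$.
\item[(b)] Given $K\ra B'\ta B$, the pull-back $E$ of $i$ along $B'\ta B$ fits into $E\ra B'\ta C$ and $K\ra E\ta A$. The pull-back square is also a push-out.
\item[(c)] Given $B\ra B'\ta C'$, the cokernel $E$ of the inflation $A\ra B\ra B'$ fits into $C\ra E\ta C'$.
\end{itemize}
\end{prop}

For a subcategory $\mathcal X$, an \emph{$\mathcal X$-inflation} is an inflation with cokernel in $\mathcal X$, and an \emph{$\mathcal X$-deflation} is a deflation with kernel in $\mathcal X$.

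\begin{defn}
A \emph{cotorsion pair} $(\U,\V)$ consists of two full additive subcategories, closed under direct summands, such that $\Ext^1(\U,\V)=0$ and every $B\in\B$ fits into short exact sequences
$$V\ra U\ta B,\qquad B\ra V'\ta U'\qquad(U,U'\in\U,\ V,V'\in\V).$$
Two cotorsion pairs $(\s,\T),(\U,\V)$ with $\s\subseteq\U$ form a \emph{twin cotorsion pair}.
\end{defn}

If $\Ext^1(B,\V)=0$, the first sequence splits and so $B\in\U$. Dually, $\Ext^1(\U,B)=0$ implies $B\in\V$. Hence $\U$ and $\V$ are closed under extensions, $\U$ contains the projectives, and a twin cotorsion pair satisfies $\V\subseteq\T$.

We now fix a twin cotorsion pair. A single cotorsion pair is the case $(\s,\T)=(\U,\V)$.

\begin{defn}
Put $\W=\T\cap\U$. Let $\B^+$, respectively $\B^-$, be the full subcategory of objects $B$ having a short exact sequence
$$V_B\ra W_B\overset{w_B}{\ta}B,\qquad\text{respectively}\qquad B\overset{w^B}{\ra}W^B\ta S^B,$$
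with $V_B\in\V$, $S^B\in\s$ and $W_B,W^B\in\W$. Put $\h=\B^+\cap\B^-$. The \emph{heart} $\uh$ is the quotient of $\h$ by the morphisms that factor through an object of $\W$. The class of a morphism $f$ is written $\underline f$.
\end{defn}

The category $\h$ contains $\W$ and is closed under finite direct sums. So $\uh$ is additive, and for $B\in\h$ and $W\in\W$ we identify $B\oplus W$ with $B$ in $\uh$ through the projection. Note that $\Ext^1(\s,\W)=0=\Ext^1(\W,\V)$. Passing to the opposite category exchanges $\s$ with $\V$, $\T$ with $\U$, and $\B^+$ with $\B^-$.

\begin{lem}\label{closure}
\begin{itemize}
\item[(a)] If $A\ra B$ is an $\s$-inflation and $B\in\B^-$, then $A\in\B^-$.
\item[(b)] If $A\ra B$ is a $\U$-inflation and $A\in\B^-$, then $B\in\B^-$.
\item[(c)] If $A\ta B$ is a $\T$-deflation and $B\in\B^+$, then $A\in\B^+$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Proposition \ref{exact}(c), the composite $A\ra B\ra W^B$ is an $\s$-inflation.

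(b) Let $U$ be the cokernel. The push-out $E$ of $A\ra B$ and $w^A$ fits into
$$W^A\ra E\ta U,\qquad B\ra E\ta S^A,$$
so $E\in\U$. Choose $E\ra T\ta S$ with $T\in\T$ and $S\in\s$. Then $T\in\T\cap\U=\W$, so $E\in\B^-$. Now apply (a).

(c) This is dual to (b).
\end{proof}

\section{$\uh$ has factorisations and is preabelian}

We first identify some epimorphisms and cokernels of $\uh$.

\begin{lem}\label{epi}
Let $f:A\to B$ be a morphism in $\h$. If $f^*:\Ext^1(B,V)\to\Ext^1(A,V)$ is injective for all $V\in\V$, then $\underline f$ is an epimorphism. In particular, $\U$-inflations in $\h$ become epimorphisms in $\uh$. Dually, $\T$-deflations in $\h$ become monomorphisms.
\end{lem}

\begin{proof}
For $Y\in\h$, let $\theta\in\Ext^1(Y,V_Y)$ be the class of $V_Y\ra W_Y\ta Y$. A morphism $g$ with target $Y$ has $\underline g=0$ if and only if $g^*\theta=0$. Indeed, one direction holds because $\Ext^1(\W,V_Y)=0$, and the other because $g^*\theta=0$ means that $g$ lifts to $W_Y$. Therefore $\underline{gf}=0$ gives $f^*g^*\theta=0$, so $g^*\theta=0$ and $\underline g=0$. A $\U$-inflation satisfies the hypothesis since $\Ext^1(\U,\V)=0$.
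\end{proof}

\begin{lem}\label{coker}
An $\s$-inflation in $\h$ becomes a cokernel in $\uh$. Dually, a $\V$-deflation in $\h$ becomes a kernel.
\end{lem}

\begin{proof}
Let $i:A\ra B$ be an inflation in $\h$ with cokernel $S\in\s$. Pull it back along $w_B$:
$$\xymatrix{
K \ar@{ >->}[r]^{j} \ar@{->>}[d]_{k} &W_B \ar@{->>}[r] \ar@{->>}[d]^{w_B} &S \ar@{=}[d]\\
A \ar@{ >->}[r]_{i} &B \ar@{->>}[r] &S.}$$
The top row shows that $K\in\B^-$. The kernel of $k$ is $V_B\in\T$, so $K\in\B^+$ by Lemma \ref{closure}(c). Thus $K\in\h$, and $\underline{ik}=0$.

Let $g:A\to Y$ be a morphism in $\h$ such that $gk$ factors through $\W$. Since $\Ext^1(S,\W)=0$, the morphism $gk$ factors through $j$. The left square is a push-out, so $g$ factors through $i$. By Lemma \ref{epi} this factorisation is unique in $\uh$. Hence $\underline i$ is a cokernel of $\underline k$.
\end{proof}

The next proposition is the key step.

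\begin{prop}\label{fact}
Let $\phi$ be a morphism in $\uh$.
\begin{itemize}
\item[(a)] $\phi=\mu\,\underline i$, where $i$ is an $\s$-inflation in $\h$ and $\mu$ is a monomorphism. In particular, $\phi$ is a cokernel followed by a monomorphism.
\item[(b)] $\phi=\kappa\,\underline i$, where $i$ is a $\U$-inflation in $\h$ and $\kappa$ is a kernel. In particular, $\phi$ is an epimorphism followed by a kernel.
\end{itemize}
\end{prop}

\begin{proof}
Let $(\mathcal X,\mathcal Y)$ be $(\s,\T)$ for (a) and $(\U,\V)$ for (b). In both cases $\mathcal X\subseteq\U$ and $\mathcal Y\subseteq\T$.

Represent $\phi$ by $f:A\to B$. Replacing $f$ by $\svecv{f}{w^A}:A\to B\oplus W^A$, we may assume that $f$ is an inflation. Let $C$ be its cokernel, choose $Y\ra X\ta C$ with $X\in\mathcal X$ and $Y\in\mathcal Y$, and pull back:
$$\xymatrix{
&Y \ar@{=}[r] \ar@{ >->}[d] &Y \ar@{ >->}[d]\\
A \ar@{ >->}[r]^{i} \ar@{=}[d] &I \ar@{->>}[r] \ar@{->>}[d]^{p} &X \ar@{->>}[d]\\
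A \ar@{ >->}[r]_{f} &B \ar@{->>}[r] &C.}$$
By Lemma \ref{closure}, the middle row gives $I\in\B^-$ and the middle column gives $I\in\B^+$. So $I\in\h$ and $\phi=\underline p\,\underline i$. Lemmas \ref{epi} and \ref{coker} give the stated properties of the two factors.
\end{proof}

What remains is formal.

\begin{lem}\label{formal}
In an additive category, let $\psi=\kappa\pi$ with $\kappa$ a kernel and $\pi$ an epimorphism. If $\rho$ is a cokernel of $\psi$, then $\kappa$ is a kernel of $\rho$.
\end{lem}

\begin{proof}
Since $\pi$ is an epimorphism, $\rho\kappa=0$. Let $\kappa$ be a kernel of $\chi$. Then $\chi\psi=0$, so $\chi$ factors through $\rho$. Hence $\rho\xi=0$ implies $\chi\xi=0$, and then $\xi$ factors uniquely through $\kappa$.
\end{proof}

\begin{thm}\label{preab}
The heart $\uh$ is preabelian, that is, it has kernels and cokernels.
\end{thm}

\begin{proof}
By Proposition \ref{fact}(a), any morphism is $\phi=\mu\rho$ with $\mu$ a monomorphism and $\rho$ a cokernel of some $\psi$. Factor $\psi=\kappa\pi$ by Proposition \ref{fact}(b). By Lemma \ref{formal}, $\kappa$ is a kernel of $\rho$, hence of $\phi$. Cokernels exist by duality.
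\end{proof}

\section{The heart of a cotorsion pair is abelian}

\begin{thm}\label{abelian}
If $(\U,\V)$ is a cotorsion pair on an exact category, then its heart $\uh$ is abelian.
\end{thm}

\begin{proof}
By Theorem \ref{preab} and duality, it is enough to show that every epimorphism $\phi$ is a cokernel. Write $\phi=\kappa\,\underline i$ as in Proposition \ref{fact}(b). The kernel $\kappa$ is an epimorphism, hence invertible. Since $\s=\U$, Lemma \ref{coker} shows that $\underline i$ is a cokernel.
\end{proof}

\section{$\uh$ is almost abelian}

We return to an arbitrary twin cotorsion pair. The following notions are studied in \cite{R}.

\begin{defn}
Consider all pull-back squares
\begin{equation}\label{PB}
\vcenter{\xymatrix{
A \ar[r]^{\alpha} \ar[d] &B \ar[d]^{\gamma}\\
C \ar[r]_{\delta} &D}}
\end{equation}
in a preabelian category. The category is
\begin{itemize}
\item \emph{left semi-abelian} if $\delta$ being a cokernel forces $\alpha$ to be an epimorphism;
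\item \emph{left almost abelian} if $\delta$ being a cokernel forces $\alpha$ to be a cokernel;
\item \emph{left integral} if $\delta$ being an epimorphism forces $\alpha$ to be an epimorphism.
\end{itemize}
The \emph{right} versions are the duals, and the name without a side means that both hold.
\end{defn}

\begin{lem}\label{normal}
\begin{itemize}
\item[(a)] Up to an isomorphism of the target, each cokernel in $\uh$ is the class of an $\s$-inflation in $\h$, and each epimorphism is the class of a $\U$-inflation in $\h$.
\item[(b)] If $\alpha\eta$ is a cokernel in $\uh$, then so is $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
A monomorphism $\mu$ is invertible if some $\mu\nu$ is a cokernel. Indeed, let $\mu\nu$ be a cokernel of $\psi$. Then $\nu\psi=0$, so $\nu=\sigma\mu\nu$ for some $\sigma$, and $\mu\sigma=1$.

Applying this to the monomorphism in Proposition \ref{fact}(a) proves (b) and the first half of (a). The second half follows from Proposition \ref{fact}(b), as an epimorphic kernel is invertible.
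\end{proof}

The following construction also appears in the proof of \cite[Theorem 3.1]{LZ}.

\begin{lem}\label{pull}
Let $B,C,D\in\h$, let $C\overset{d}{\ra}D\ta Z$ be a short exact sequence, and let $c:B\to D$. There are an object $X\in\B^+$, a short exact sequence $X\overset{x}{\ra}B\oplus W_D\ta Z$ and a morphism $y:X\to C$ with $dy=\svech{c}{w_D}x$.
\end{lem}

\begin{proof}
Let $X$ be the pull-back of $d$ along the deflation $\svech{c}{w_D}$. Proposition \ref{exact}(b) gives the sequence. The object $X$ is also the pull-back of $w_D$ along $\svech{-c}{d}:B\oplus C\to D$. This gives $V_D\ra X\ta B\oplus C$, so $X\in\B^+$ by Lemma \ref{closure}(c).
\end{proof}

\begin{thm}\label{almost}
The heart of a twin cotorsion pair is almost abelian, and therefore semi-abelian.
\end{thm}

\begin{proof}
By duality we need only treat a square \eqref{PB} in $\uh$ in which $\delta$ is a cokernel. By Lemma \ref{normal}(a) we may assume that $\delta=\underline d$ for an $\s$-inflation $d$. Write $\gamma=\underline c$ and apply Lemma \ref{pull}. Then $x$ is an $\s$-inflation, so $X\in\h$ by Lemma \ref{closure}(a), and $\underline x$ is a cokernel by Lemma \ref{coker}. As $\gamma\,\underline x=\delta\,\underline y$, the morphism $\underline x$ factors through $\alpha$. By Lemma \ref{normal}(b), $\alpha$ is a cokernel.
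\end{proof}

\section{A case in which $\uh$ is integral}

For subcategories $\mathcal X$ and $\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of the middle terms of short exact sequences $X\ra E\ta Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The operation $*$ is associative, by Proposition \ref{exact}(b) and (c).

The next lemma is a case of a result of Rump \cite{R}. We include the proof.

\begin{lem}\label{sides}
If $\uh$ is left integral, then it is integral.
\end{lem}

\begin{proof}
Let $\mu:A\to B$ be a monomorphism and $\phi:A\to C$ any morphism. Their push-out is the cokernel $\svech{\phi'}{\mu'}$ of $\svecv{\mu}{-\phi}$, and we must show that $\mu'$ is a monomorphism. Write $\svecv{\mu}{-\phi}=\kappa\pi$ as in Proposition \ref{fact}(b).

If $\mu'\xi=0$, then $\svecv{0}{\xi}=\kappa\eta$ for some $\eta$, by Lemma \ref{formal}. Pulling $\pi$ back along $\eta$ gives $\pi\eta'=\eta\pi'$ with $\pi'$ an epimorphism. Composing with $\kappa$ gives $\mu\eta'=0$ and $\xi\pi'=-\phi\eta'$. Hence $\eta'=0$ and $\xi=0$.
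\end{proof}

The proof below uses the object $X^-$ of \cite[Definition 3.5]{L}, in the same way as \cite[Theorem 3.1]{LZ}, but needs no universal property of it.

\begin{thm}\label{integral}
If $\U\subseteq\s*\T$ or $\T\subseteq\U*\V$, then $\uh$ is integral. In particular, if $\U\subseteq\T$ or $\T\subseteq\U$, then $\uh$ is integral and almost abelian.
\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem \ref{almost}. For the first, by duality and Lemma \ref{sides}, we may assume $\U\subseteq\s*\T$ and consider a square \eqref{PB} in which $\delta$ is an epimorphism. By Lemma \ref{normal}(a) we may take $\delta=\underline d$ for a $\U$-inflation $d$. Write $\gamma=\underline c$. Lemma \ref{pull} gives $X\in\B^+$, a $\U$-inflation $x:X\ra B\oplus W_D$ and a morphism $y$.

Choose $X\ra T\ta S$ and $V\ra W\ta T$ with $S\in\s$, $T\in\T$, $V\in\V$ and $W\in\U$. Then $W\in\W$. The pull-back $X^-$ of $X\ra T$ and $W\ta T$ fits into
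$$X^-\ra W\ta S,\qquad V\ra X^-\overset{r}{\ta}X,\qquad X^-\ra X\oplus W\ta T,$$
where the last inflation has first component $r$. The first two sequences and Lemma \ref{closure}(c) give $X^-\in\h$.

Put $B'=B\oplus W_D\oplus W\in\h$. Composing the last inflation with $x\oplus1_W$, we obtain
$$X^-\overset{x'}{\ra}B'\overset{q}{\ta}Z,\qquad Z\in\T*\U.$$
Since $\gamma\,\underline{x'}=\delta\,\underline{yr}$, the morphism $\underline{x'}$ factors through $\alpha$. So it suffices to show that $\underline{x'}$ is an epimorphism.

We have $\T*\s\subseteq\s*\T$ because $\Ext^1(\s,\T)=0$. Hence $Z\in\T*\s*\T\subseteq\s*\T$, say $S_0\ra Z\overset{t}{\ta}T_0$. Let $V'\in\V$. The map $t^*:\Ext^1(T_0,V')\to\Ext^1(Z,V')$ is surjective, as $\Ext^1(S_0,V')=0$. The morphism $tq$ factors through $W^{B'}$, as $\Ext^1(S^{B'},T_0)=0$, and so $q^*t^*=0$. Therefore $q^*$ vanishes on $\Ext^1(Z,V')$, and $(x')^*$ is injective on $\Ext^1(B',V')$. Lemma \ref{epi} finishes the proof.
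\end{proof}

\section{Localisation of the heart when $\T=\U$}

In this section $\B$ is skeletally small with enough projectives $\mathcal P$, and $\T=\U$. Then $\mathcal P\subseteq\W=\T$ and $\uh=\B/\T$. Let $R$ be the class of \emph{regular} morphisms of $\uh$, those which are both monomorphisms and epimorphisms.

Let $\Omega\s$ consist of the objects $\Omega S$ in short exact sequences $\Omega S\ra P\ta S$ with $P\in\mathcal P$ and $S\in\s$, and put $\Q=\Omega\s/\mathcal P$. We write $\mod\Q$ for the category of finitely presented contravariant additive functors on $\Q$. The following lemma corresponds to \cite[Propositions 8.2, 8.3 and Lemma 9.1]{L}.

\begin{lem}\label{proj}
The category $\Q$ is a full subcategory of $\uh$. Morphisms out of its objects lift along all epimorphisms of $\uh$, and every object of $\uh$ receives an epimorphism from an object of $\Q$.
\end{lem}

\begin{proof}
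Since $\Ext^1(\s,\T)=0$, every morphism from $\Omega S$ to an object of $\T$ factors through $\Omega S\ra P$. This proves the first assertion.

By Lemma \ref{normal}(a), it suffices to lift along $\underline d$ for a sequence $C\overset{d}{\ra}D\overset{q}{\ta}T$ with $T\in\T$. Given $g:\Omega S\to D$, the morphism $qg$ factors through $P$. As $P$ is projective, $qg=qg'$ for some $g'$ factoring through $P$. So $g-g'$ factors through $d$, and $\underline g$ lifts.

For $B\in\B$, take a deflation $P\ta S^B$ with $P\in\mathcal P$. Its pull-back $E$ along $W^B\ta S^B$ fits into $B\ra E\ta P$ and $\Omega S^B\ra E\ta W^B$. The first sequence splits, so $E\cong B$ in $\uh$. The second gives the required epimorphism, by Lemma \ref{epi}.
\end{proof}

\begin{thm}\label{local}
The functor $F:B\mapsto\Hom_{\uh}(-,B)|_{\Q}$ induces an equivalence
$$(\B/\T)_R\simeq\mod(\Omega\s/\mathcal P),$$
and these categories are abelian.
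\end{thm}

\begin{proof}
Regard $F$ first as taking values in all additive functors. It preserves kernels. By Lemma \ref{proj} it is faithful and preserves epimorphisms. So a morphism lies in $R$ if and only if $F$ inverts it. Moreover $F$ preserves cokernels: if $\rho$ is a cokernel of $\psi=\kappa\pi$, factored as in Proposition \ref{fact}(b), then $F\rho$ and $F\pi$ are surjective, and $F\kappa$ is a kernel of $F\rho$ by Lemma \ref{formal}.

For $B\in\uh$, choose epimorphisms $Q_0\to B$ and $Q_1\to\Ker(Q_0\to B)$ with $Q_0,Q_1\in\Q$. Then $FQ_1\to FQ_0\to FB\to0$ is exact, so $FB\in\mod\Q$.

Given $M\in\mod\Q$, choose $\psi:Q_1\to Q_0$ in $\Q$ with $M\cong\Coker F\psi$, and put $GM=\Coker\psi$ in $\uh$. Yoneda's lemma gives
$$\Hom_{\uh}(GM,B)\cong\Ker\bigl(FB(Q_0)\to FB(Q_1)\bigr)\cong\Hom(M,FB),$$
naturally in $B$. So $G$ defines a left adjoint of $F$. The unit $M\to FGM$ is invertible because $F$ preserves cokernels. By the triangle identity, $F$ then inverts each counit $GFB\to B$, which therefore lies in $R$.

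Let $L$ be the localisation functor and write $F=\overline FL$. The unit gives $\overline F(LG)\cong1$. The counit gives $(LG)\overline FL\cong L$, hence $(LG)\overline F\cong1$ by the universal property of $L$. So $\overline F$ is an equivalence.

Finally, a morphism $\psi$ in $\Q$ has a weak kernel in $\Q$, obtained from an epimorphism $Q\to\Ker\psi$ with $Q\in\Q$. The finitely presented functors on an additive category with weak kernels form an abelian category \cite{F}.
\end{proof}

\end{document}
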